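# Elementary proofs of the Dotsenko–Laubie theorems on the divergence of rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotsenko and Laubie proved that the kernel of the reduced divergence on labelled rooted trees is the Lie operad. They also computed the Chevalley–Eilenberg homology of two differential graded Lie algebras of trees and aromas. These theorems imply that no nontrivial Butcher series method preserves volume, and they give the acyclicity theorems for the aromatic bicomplex. We prove both theorems directly from the definitions, over any commutative ring. The kernel is found by a short extremal argument. The homology is found by observing that each complex is a tensor product of two-term complexes, one for each vertex.

## 1. Statements and previous work

Let $\Bbbk$ be a commutative ring, let $n\ge1$, and put $[n]=\{1,\dots,n\}$.

### Trees and aromas

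An *aromatic forest* is a finite directed graph, with loops allowed, in which each vertex has at most one outgoing arrow. A vertex with no outgoing arrow is a *root*. Each connected component is either a *rooted tree*, with all arrows directed towards its root, or an *aroma*, that is, a directed cycle with trees attached. Vertices are labelled unless stated otherwise.

Let $T$ be a tree with root $r$, and let $X$ be an aromatic forest disjoint from $T$. Write $G\cup(r\to v)$ for the graph $G$ with one arrow added. Define
$$
X\triangleleft T=\sum_{v\in X}(X\sqcup T)\cup(r\to v),
$$
$$
\operatorname{div}T=\sum_{v\in T}T\cup(r\to v),\qquad
\operatorname{div}_0T=\sum_{v\in T,\ v\ne r}T\cup(r\to v).
$$
For disjoint trees put $[S,T]=S\triangleleft T-T\triangleleft S$. All operations are extended linearly.

Let $\mathrm{RT}(n)$ be the free $\Bbbk$-module on the rooted trees with vertex set $[n]$. Let $\mathrm{Lie}(n)\subset \mathrm{RT}(n)$ be the span of the iterated brackets of the one-vertex trees $1,\dots,n$, each used once. These submodules form the suboperad $\mathrm{Lie}$ of the rooted tree operad of [CL].

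**Theorem A.** *The kernel of $\operatorname{div}_0$ on $\mathrm{RT}(n)$ is $\mathrm{Lie}(n)$.*

### The two complexes

The differential graded Lie algebra $\mathcal L$ of [DL] has trees in degree $0$ and aromas in degree $-1$. Its bracket is given by $[\,,]$ and by the action $\triangleleft$ of trees on aromas. Its differential is $\operatorname{div}$.

We write out the arity $n$ part $C(n)$ of its Chevalley–Eilenberg complex. In degree $p$ it is spanned by the symbols $A\;T_1\wedge\dots\wedge T_p$, antisymmetric in the trees $T_a$. Here $A$ is a possibly empty disjoint union of aromas, and the vertex sets of $A,T_1,\dots,T_p$ are disjoint with union $[n]$. The differential is
$$
\begin{aligned}
d(A\;T_1\wedge\dots\wedge T_p)={}&\sum_a(-1)^{a-1}\,(A\sqcup\operatorname{div}T_a+A\triangleleft T_a)\;T_1\wedge\cdots\widehat{T_a}\cdots\wedge T_p\\
&+\sum_{a<b}(-1)^{a+b}A\;[T_a,T_b]\wedge T_1\wedge\cdots\widehat{T_a}\cdots\widehat{T_b}\cdots\wedge T_p .
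\end{aligned}\tag{1}
$$
Other conventions negate $d$ or its $\operatorname{div}$ term. They give isomorphic complexes: multiply each symbol by $(-1)^p$ or by $(-1)^{\text{number of aromas}}$, respectively.

The algebra $\widetilde{\mathcal L}$ and its complex $\widetilde C(n)$ are defined in the same way, using only aromas without loops and using $\operatorname{div}_0$ in place of $\operatorname{div}$. The group $S_n$ acts on both complexes by relabelling.

**Theorem B.**

1. *The homology of $C(n)$ is concentrated in degree $0$. It is the permutation module on the maps $[n]\to[n]$ without fixed points, and so has rank $(n-1)^n$.*
2. *The complex $\widetilde C(1)$ is $\Bbbk$, placed in degree $1$. For $n\ge2$, the homology of $\widetilde C(n)$ is concentrated in degree $0$ and is free of rank $(n-2)^n$. More precisely,*
$$
H_0(\widetilde C(n))\cong\bigotimes_{i=1}^n\Big(\bigoplus_{j\ne i}\Bbbk x_{ij}\Big/\Bbbk\sum_{j\ne i}x_{ij}\Big),\tag{2}
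$$
*where $\sigma\in S_n$ permutes the factors and sends $x_{ij}$ to $x_{\sigma(i)\sigma(j)}$.*

### Previous proofs

Over a field of characteristic zero, Theorem A is [DL, Theorem 5.2]. Theorem B without formula (2) is [DL, Theorems 6.1 and 6.2]. The proofs in [DL] are the simplest earlier ones I know.

The unlabelled form of Theorem A is due to Iserles, Quispel and Tse [IQT] and to Chartier and Murua [CM]. The latter also treat trees with coloured vertices [CM, Theorem 4.10], relying on Murua's results on rooted trees and free Lie algebras [M]. The proof in [DL] first establishes an embedding theorem for coloured operads, using Kähler differentials and the Poincaré–Birkhoff–Witt theorem. It then applies a lemma of Umirbaev on enveloping algebras.

The unlabelled form of Theorem B is due to Laurent, McLachlan, Munthe-Kaas and Verdier [LMMV], who construct Euler operators and homotopy operators. In [DL], part 1 is proved by a spectral sequence. Their proof of part 2 uses:

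- Theorem A and a spectral sequence;
- Chapoton's freeness and projectivity theorems for free pre-Lie algebras [C];
- freeness of projective modules over free associative algebras;
- an Euler characteristic computation based on Abel's identity.

### What is new

The proofs in Sections 2 and 3 use none of these tools. They rely on no cited result and are independent of each other. They work over any commutative ring. They also give the explicit model (2) for the representation of dimension $(n-2)^n$, which [DL] proposes for further study.

The idea of working with labelled vertices comes from [DL]. To my knowledge, the tensor factorisation in Section 3 has not been noticed before. It is an analogue of the elementary acyclicity of the complex of all undirected graphs [DL, Appendix B].

Section 2 combines two known ideas. Equation (3) below is the classical condition for volume preservation [CM, IQT], and the use of cycles of lengths two and three goes back to [CM]. We treat these two cases as the arrow-reversal and Arnold relations. This lets us imitate the reduction to paths, paired with left-normed brackets, in the duality between graphs and trees of Turchin and Sinha (see [S, §1], and [W] for its relation to rooted trees).

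The embedding theorem of [DL] is no longer needed. For completeness, the appendix gives a shortened version of its proof.

## 2. Proof of Theorem A

**Step 1: brackets lie in the kernel.** Let $S,T$ be disjoint trees with roots $s,t$. In a term of $\operatorname{div}_0(S\triangleleft T)$, the vertex $t$ points into $S$, while $s$ points either into $S\setminus\{s\}$ or into $T$. Hence
$$
\operatorname{div}_0(S\triangleleft T)=(\operatorname{div}_0S)\triangleleft T+\sum_{u\in S,\ v\in T}(S\sqcup T)\cup(t\to u)\cup(s\to v).
$$
The last sum is symmetric in $S$ and $T$, so
$$
\operatorname{div}_0[S,T]=(\operatorname{div}_0S)\triangleleft T-(\operatorname{div}_0T)\triangleleft S.
$$
Since $\operatorname{div}_0$ kills one-vertex trees, it kills $\mathrm{Lie}(n)$.

**Step 2: remove the paths rooted at $1$.** For an ordering $w=(w_1,\dots,w_n)$ of $[n]$ with $w_1=1$, put
$$
P_w=(w_1\leftarrow w_2\leftarrow\dots\leftarrow w_n),\qquad L_w=[\dots[[w_1,w_2],w_3],\dots,w_n].
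$$
We claim that $P_w$ is the only one of these paths occurring in $L_w$, and that its coefficient is $1$. For $n\ge2$, write $L_w=L'\triangleleft w_n-w_n\triangleleft L'$. The trees in the second term have root $w_n\ne1$. The first term attaches a leaf $w_n$ to a tree of $L'$. This yields a path rooted at $1$ exactly when the leaf is attached to the far end of such a path. The claim follows by induction.

Now let $z=\sum_Tc(T)\,T$ lie in the kernel. After subtracting the Lie element $\sum_wc(P_w)L_w$, we may assume that $c(P_w)=0$ for all $w$. It remains to show that $z=0$.

**Step 3: the root does not matter.** For an aroma $A$ without loops, the coefficient of $A$ in $\operatorname{div}_0z$ is
$$
\sum_{e\text{ an arrow of the cycle of }A}c(A\setminus e)=0.\tag{3}
$$
Let $T$ have root $r$ and an arrow $a\to r$. Applying (3) to $T\cup(r\to a)$ gives $c(T')=-c(T)$, where $T'$ is the same undirected tree rooted at $a$. The root can be moved to any vertex by such steps. Thus whether $c(T)$ vanishes depends only on the underlying undirected tree. Call an undirected tree *active* if its rootings have nonzero coefficients.

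**Step 4: take an extremal tree.** Suppose $z\ne0$. Choose an active tree $U$ maximising $\sum_u\operatorname{dist}_U(1,u)$, and root it at $1$. It is not one of the paths $P_w$, so some vertex $v$ has two children $a$ and $b$.

Add the edge $ab$ to $U$. Orient the triangle $vab$ cyclically, and orient all other edges towards the triangle. The result is an aroma without loops. The three trees in its equation (3) are rootings of
$$
U,\qquad (U\setminus va)\cup ab,\qquad (U\setminus vb)\cup ab.
$$
In each of the last two, one branch has moved one step further from $1$, and all other distances from $1$ are unchanged. By maximality, neither is active. Then (3) shows that $U$ is not active, a contradiction. ∎

The proof also gives the expansion $z=\sum_wc(P_w)L_w$ of every element of the kernel.

## 3. Proof of Theorem B

We treat both complexes at once. Let $N_i$ be the set of vertices to which $i$ is allowed to point:
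$$
N_i=[n]\ \text{ for }C(n),\qquad N_i=[n]\setminus\{i\}\ \text{ for }\widetilde C(n).
$$

**Step 1: the differential adds an arrow.** A symbol $A\;T_1\wedge\dots\wedge T_p$ is an aromatic forest $G$ on $[n]$ together with an ordering $r_1,\dots,r_p$ of its roots. In this notation, (1) reads
$$
d(G;r_1,\dots,r_p)=\sum_{a=1}^p(-1)^{a-1}\sum_{v\in N_{r_a}}\big(G\cup(r_a\to v);\,r_1,\dots,\widehat{r_a},\dots,r_p\big).\tag{4}
$$
Indeed, the terms with $v$ in $T_a$ or in $A$ give the first line of (1). For $a<b$, the arrows from $r_b$ into $T_a$ give $T_a\triangleleft T_b$ in position $a$. The arrows from $r_a$ into $T_b$ give $T_b\triangleleft T_a$ in position $b-1$. Once these trees are moved to the front, their signs are $(-1)^{b-1}(-1)^{a-1}$ and $(-1)^{a-1}(-1)^{b-2}$. Together they give the second line of (1).

**Step 2: factor over the vertices.** For each $i\in[n]$, let $K_i$ be the following complex, in degrees $1$ and $0$:
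$$
\Bbbk\theta_i\longrightarrow\bigoplus_{j\in N_i}\Bbbk x_{ij},\qquad d\theta_i=\sum_{j\in N_i}x_{ij}.
$$
To specify a forest $G$ is to choose, independently for each vertex $i$, either that $i$ is a root or that $i$ points to some $j\in N_i$. Record the first choice as $\theta_i$ and the second as $x_{ij}$, and list the roots in increasing order. This identifies our complex, as a graded module, with
$$
K_1\otimes K_2\otimes\dots\otimes K_n .
$$
The differential of the tensor product replaces the $a$-th factor of type $\theta$ by its boundary, with sign $(-1)^{a-1}$, and sums over $a$. This is exactly (4), so we have an isomorphism of complexes.

**Step 3: read off the homology.** For $\widetilde C(1)$ we have $N_1=\varnothing$, and the complex is $\Bbbk\theta_1$.

In all other cases every $N_i$ is nonempty, so $d\theta_i$ can replace one of the $x_{ij}$ in the basis. Thus $K_i$ is the direct sum of the contractible complex $\Bbbk\theta_i\to\Bbbk\,d\theta_i$ and a free module of rank $|N_i|-1$ in degree $0$. This free module maps isomorphically onto
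$$
W_i=\bigoplus_{j\in N_i}\Bbbk x_{ij}\Big/\Bbbk\sum_{j\in N_i}x_{ij}.
$$
A tensor product with a contractible factor is contractible. Hence the homology is concentrated in degree $0$, and the natural projection identifies it with $W_1\otimes\dots\otimes W_n$. This projection commutes with relabelling.

For $\widetilde C(n)$ this is (2), of rank $(n-2)^n$. For $C(n)$, the classes of the $x_{ij}$ with $j\ne i$ form a basis of $W_i$. So $H_0$ has the basis $x_{1f(1)}\otimes\dots\otimes x_{nf(n)}$, where $f$ runs over the maps without fixed points. The group $S_n$ permutes this basis by conjugating $f$. ∎

## 4. Consequences

In this section $\Bbbk$ is a field of characteristic zero, so taking $S_n$-coinvariants is exact. We pass from labelled to unlabelled graphs as in [DL].

**Butcher series.** A Butcher series method preserves volume for all divergence-free vector fields precisely when the series of its modified vector field is killed by $\operatorname{div}_0$ [CM, IQT].

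Let $V$ have a basis of colours $f_1,\dots,f_m$. The unlabelled trees with $n$ coloured vertices span $(\mathrm{RT}(n)\otimes V^{\otimes n})_{S_n}$. By Theorem A and exactness, the kernel of $\operatorname{div}_0$ on this space is $(\mathrm{Lie}(n)\otimes V^{\otimes n})_{S_n}$. This is the span of the brackets of length $n$ in $f_1,\dots,f_m$, which recovers the result of [CM] for split vector fields.

For $m=1$, all brackets of length at least two vanish. So the only consistent volume-preserving Butcher series method is the exact flow.

**The aromatic bicomplex.** Let $E$ be the acyclic complex with an even generator $\bullet$, an odd generator $\circ$, and differential $\bullet\mapsto\circ$. The $n$-vertex parts of the aromatic bicomplex and of its divergence-free version are
$$
(C(n)\otimes E^{\otimes n})_{S_n}\qquad\text{and}\qquad(\widetilde C(n)\otimes E^{\otimes n})_{S_n}.
$$
Indeed, $E^{\otimes n}$ colours the vertices black or white. Taking coinvariants forgets the labels and leaves antisymmetry in the roots and in the white vertices. The horizontal differential attaches a root to a vertex, as in (4). The vertical differential whitens a black vertex, as does the differential of $E^{\otimes n}$. The normalisations of [LMMV] differ from ours only by nonzero scalars in each bidegree.

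Since $E^{\otimes n}$ is acyclic, the vertical homology vanishes. By Theorem B, the horizontal homology vanishes in positive horizontal degree, with one exception: in the divergence-free case, the black and the white one-vertex trees survive in degree $1$. This proves [DL, Corollary 6.4], and with it [LMMV, Theorems 2.9 and 2.10].

**The character of $H_0(\widetilde C(n))$.** Let $n\ge2$, and let $\sigma\in S_n$ have $a_k$ cycles of length $k$. The trace of $\sigma$ on (2) is a product over its cycles. A $k$-cycle through $i$ contributes the trace of $\sigma^k$ on $W_i$. This trace is one less than the number of fixed points of $\sigma^k$ in $[n]\setminus\{i\}$. The character is therefore
$$
\prod_{k}\Big(-2+\sum_{e\mid k}e\,a_e\Big)^{a_k},
$$
which is the formula stated in [DL, §6.1].

## Appendix. The embedding theorem

Nothing above depends on this appendix. The key device here, cyclic braces, is that of [DL]. We only observe that a spanning argument can replace their use of Kähler differentials, the Poincaré–Birkhoff–Witt theorem and Willwacher's presentation of the operad of pre-Lie modules.

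Work over a field of characteristic zero. The two-coloured operad $\mathrm{PLMC}$ describes a pre-Lie algebra $(P,\triangleleft)$ and a space $M$, with maps $\blacktriangleleft\colon M\otimes P\to M$ and $\phi\colon P\to M$ satisfying
$$
(m\blacktriangleleft a)\blacktriangleleft b-(m\blacktriangleleft b)\blacktriangleleft a=m\blacktriangleleft[a,b],\qquad
\phi(a)\blacktriangleleft b-\phi(b)\blacktriangleleft a=\phi([a,b]).\tag{5}
$$
The operad $\mathrm{RTW}$ is spanned by rooted trees, by trees with a special root $m$, and by aromas. The map $\mathrm{PLMC}\to\mathrm{RTW}$ evaluates both $\triangleleft$ and $\blacktriangleleft$ as the grafting of Section 1, and evaluates $\phi$ as $\operatorname{div}$.

**Theorem** ([DL, Theorem 4.2]). *This map is injective.*

*Proof.* For operations with output in $P$, this is the theorem of [CL] that rooted trees with the product $\triangleleft$ form the free pre-Lie algebra.

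The other two kinds of components are spanned, respectively, by the left-bracketed words
$$
m\blacktriangleleft T_1\blacktriangleleft\dots\blacktriangleleft T_s\qquad\text{and}\qquad\phi(T_1)\blacktriangleleft T_2\blacktriangleleft\dots\blacktriangleleft T_s,
$$
where the $T_k$ are trees. By (5), exchanging adjacent trees changes a word by a combination of shorter words. For each forest $\{T_1,\dots,T_s\}$, choose an element equal to one of its words, up to sign and shorter words. By induction on $s$, the chosen elements span. It suffices to choose them so that their images are linearly independent.

For the first kind, choose any word of the forest. In its image, $m$ has at most $s$ incoming arrows. Equality holds in exactly one term, and that term determines the forest. Considering the largest $s$ in a linear relation proves independence.

For the second kind, choose $\langle T_1,\dots,T_s\rangle$, defined multilinearly by $\langle T_1\rangle=\phi(T_1)$ and
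$$
\langle T_1,\dots,T_s,T\rangle=\sum_k\langle T_1,\dots,T_k\triangleleft T,\dots,T_s\rangle-\langle T_1,\dots,T_s\rangle\blacktriangleleft T.
$$
Its image is the sum, over all cyclic orders of $T_1,\dots,T_s$, of all ways to join the root of each tree to a vertex of the next tree. This follows by induction. In the recursion, the terms in which no root points into $T$ cancel, and the remaining terms insert $T$ into the cyclic order in all possible ways.

Every aroma in this image has a cycle of length at least $s$, with equality exactly when each root is joined to a root. Such an aroma has coefficient $1$, and deleting the arrows of its cycle recovers the forest. Considering the smallest $s$ in a linear relation proves independence. ∎
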